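\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\El}{\mathcal L}
\newcommand{\Ef}{\mathcal F}
\newcommand{\Ha}{\mathcal H}
\newcommand{\per}{\mathrm{per}}
\newcommand{\ub}{\mathrm{ub}}
\newcommand{\ul}{\mathrm{ul}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\allowdisplaybreaks[3]

\title{A semilinear proof of the stability of periodic Lugiato-Lefever waves against sums of co-periodic and localized perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alexopoulos proved that diffusively spectrally stable periodic Lugiato-Lefever waves are nonlinearly stable against sums of co-periodic and localized perturbations. We give a short, self-contained proof of this theorem with the same decay rate, and we require smallness only in $H^1_{\per}(0,T)\oplus H^1(\R)$. The solution is constructed from a semilinear system for a band-limited phase and a damped remainder, whose nonlinearity decays at an integrable rate in $H^1(\R)$. Inverse modulations, nonlinear damping estimates and $L^1$- or $L^\infty$-bounds on propagators are not needed.
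\paragraph*{Keywords.} Lugiato-Lefever equation; Periodic waves; Nonlinear stability; Phase modulation; Nonlocalized perturbations\\
\textbf{Mathematics Subject Classification (2020).} 35B10; 35B35; 35Q55
\end{abstract}

\section{Introduction}
We consider the Lugiato-Lefever equation
\begin{align}\label{LLE}
\partial_t u=-\beta i\partial_x^2u-(1+i\alpha)u+i|u|^2u+F,\qquad \beta\in\{-1,1\},\quad \alpha\in\R,\quad F>0,
\end{align}
for a complex field $u(x,t)$ with $x\in\R$ and $t\geq0$. This damped and driven Schr\"odinger equation was introduced in \cite{LL} to describe patterns in optical cavities. Periodic stationary solutions that are diffusively spectrally stable have been constructed in \cite{DH} and \cite{BdR}.

Such waves are nonlinearly stable against co-periodic perturbations \cite{SS}, against localized perturbations \cite{HJPR,Z}, and, uniformly in the period, against subharmonic perturbations \cite{HJPR2}. Alexopoulos \cite{A} treated sums of a co-periodic and a localized perturbation. He showed that the solution approaches a phase modulation of the wave in $L^\infty(\R)$ at rate $(1+t)^{-3/4}$. The purpose of this paper is to give a simpler proof of his theorem, which we state in \S\ref{sec_main}.

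The proofs in \cite{HJPR,Z,HJPR2,A} obtain decay from an inverse-modulated perturbation of the type $u(x-\gamma(x,t),t)-\phi(x)$, where $\phi$ is the wave and $\gamma$ a phase. This quantity solves a quasilinear equation, so derivatives are lost. They are recovered through a second perturbation variable, by tame estimates in \cite{HJPR} and by nonlinear damping estimates in \cite{Z,HJPR2,A}. The argument of \cite{A} must therefore also compare the two variables and solve an implicit integral equation for $\gamma$. It uses $L^1$-$L^2$-bounds on the propagators, followed by a separate $L^\infty$-analysis.

We never deform the spatial variable of the solution. Instead we modulate the wave, add the first-order wavenumber correction, and let the phase solve an explicit evolution equation. The resulting system is semilinear, and Duhamel's formula in $H^1(\R)$ closes the argument. We refer to \S\ref{sec_strategy} for an outline.

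The ingredients have precedents. Solving first for the periodic part is the approach of \cite{KK,A}. Filtering out the critical Bloch mode goes back to Schneider \cite{S}. The wavenumber correction is standard in modulation theory \cite{DSSS,JNRZ,dR}. Forward modulation is used to control regularity in \cite{Z} and, with a modulated wavenumber, in \cite{AdR}. Scheel and Wu \cite{SW} prove diffusive stability in parabolic systems by finding coordinates in which the nonlinearity is visibly irrelevant, which is also our aim. Letting the phase relax towards the solution, rather than fixing it by a constraint, is borrowed from work on stochastic fronts; see Kr\"uger and Stannat \cite{KS}. The linear decay estimates are essentially those of \cite{SS,HJP,HJPR}, and we include a short proof. Our contribution is to combine these devices so that the forward-modulated equation yields the decay by itself.

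\section{Preparation and main result}
We write \eqref{LLE} in real form, recall the hypotheses of \cite{A} and state the theorem.

\subsection{Reformulation as real system}
Identifying $\C$ with $\R^2$ turns \eqref{LLE} into
\begin{align}\label{real}
u_t=\Ef(u):=Du_{xx}+g(u),
\end{align}
where
\begin{align*}
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad D=-\beta J,\qquad g(u)=(|u|^2-\alpha)Ju-u+\begin{pmatrix}F\\0\end{pmatrix}.
\end{align*}
The first hypothesis provides the wave.
\begin{itemize}
\item[(H1)] Equation \eqref{real} has a stationary solution $\phi\colon\R\to\R^2$ that is smooth, $T$-periodic and not constant.
\end{itemize}

\subsection{Spectral assumptions on \texorpdfstring{$\phi$}{the wave}}
The linearization about $\phi$ is $\El=D\partial_x^2+g'(\phi)$. Its Bloch operators
\begin{align*}
\El(\xi)=D(\partial_x+i\xi)^2+g'(\phi)
\end{align*}
act on $L^2_\per(0,T)$ with domain $H^2_\per(0,T)$ and have compact resolvent. Diffusive spectral stability means the following.
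\begin{itemize}\setlength\itemsep{0em}
\item[(D1)] The $L^2(\R)$-spectrum of $\El$ lies in $\{\Re\mu<0\}\cup\{0\}$.
\item[(D2)] For some $\theta>0$ and all $\xi\in[-\frac\pi T,\frac\pi T)$, the spectrum of $\El(\xi)$ lies in $\{\Re\mu\leq-\theta\xi^2\}$.
\item[(D3)] The eigenvalue $0$ of $\El(0)$ is algebraically simple.
\end{itemize}
By Floquet theory, the spectrum of $\El$ is the union of the spectra of the $\El(\xi)$. Since $\El(-\xi)=\overline{\El(\xi)}$, condition (D2) also holds at $\xi=\frac\pi T$. Differentiating $\Ef(\phi)=0$ shows that $\phi'$ spans the kernel of $\El(0)$.

\subsection{Formulation of main result}\label{sec_main}
Let $C^m_\ub(\R)$ consist of the functions whose derivatives of order $0,\dots,m$ are bounded and uniformly continuous.

\begin{theorem}\label{main}
Under {\upshape(H1)} and {\upshape(D1)--(D3)} there are $C,\varepsilon>0$ with the following property. Let $w_0\in H^3_\per(0,T)$ and $v_0\in H^3(\R)$ satisfy
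\begin{align*}
E_0:=\|w_0\|_{H^1_\per(0,T)}+\|v_0\|_{H^1(\R)}<\varepsilon .
\end{align*}
Then \eqref{real} has exactly one solution
\begin{align}\label{class}
u\in C([0,\infty);C^2_\ub(\R))\cap C^1([0,\infty);C_\ub(\R))
\end{align}
with $u(0)=\phi+w_0+v_0$. Moreover, there are a constant $\sigma_*\in\R$ and a real-valued function $\gamma_*$, belonging to $C^\infty([0,\infty);H^k(\R))$ for every $k$, such that for all $t\geq0$
\begin{align}
\|u(t)-\phi\|_{L^\infty}&\leq CE_0,\label{est1}\\
\|u(\cdot,t)-\phi(\cdot+\sigma_*+\gamma_*(\cdot,t))\|_{L^\infty}&\leq CE_0(1+t)^{-\frac34}.\label{est2}
\end{align}
\end{theorem}

The main theorem of \cite{A} has the same conclusions for data that are small in $H^6_\per(0,T)\oplus H^3(\R)$, with that larger norm in place of $E_0$. It is therefore contained in Theorem \ref{main}. We use the $H^3$-regularity of the data only to obtain a classical solution.

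\subsection{Strategy of proof}\label{sec_strategy}
The periodic solution with datum $\phi+w_0$ converges exponentially to a translate of $\phi$. After translating back, it equals $\phi+p$ with $p$ exponentially small in time. We seek the full solution in the form
\begin{align*}
p(x,t)+\phi(x+\gamma(x,t))+\gamma_x(x,t)\,\psi(x+\gamma(x,t))+\zeta(x,t),
\end{align*}
where $\psi$ is the first-order term in the expansion of the critical Bloch eigenfunction. The phase $\gamma$ has Fourier support in a fixed interval, so differentiating it costs no regularity.

For $L^2$-data, diffusion suggests the rates
\begin{align*}
\|\gamma\|_{L^2}\sim1,\qquad\|\gamma\|_{L^\infty}\sim t^{-\frac14},\qquad\|\gamma_x\|_{L^2}\sim t^{-\frac12},\qquad\|\gamma_x\|_{L^\infty}\sim t^{-\frac34},\qquad\|\gamma_{xx}\|_{L^2}\sim t^{-1}.
\end{align*}
Without $\psi$, the equation for $\zeta$ would contain terms of size $\gamma\gamma_x$. Their $L^2$-norm $t^{-3/4}$ is not integrable in time. The correction $\psi$ removes them. The worst remaining terms have size $\gamma\gamma_{xx}$, $\gamma_x^2$ or $\gamma\zeta$, and these decay like $t^{-5/4}$.

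Up to a linear term of size $\gamma_{xx}$, the remainder $\zeta$ equals a function $z$, and the pair $(\gamma,z)$ solves
\begin{align*}
\gamma_t=\Lambda\gamma+\ell z,\qquad z_t=(\El-S\ell)z+f(t,\gamma,z).
\end{align*}
Here $\Lambda$ is a diffusive Fourier multiplier and $S\ell$ is the projection onto the critical modes. Feeding $\ell z$ into the phase thus shifts the critical spectrum in the $z$-equation by $-1$, and $\El-S\ell$ is exponentially stable. Hence $z$ decays as fast as $f$, and $\gamma$ solves a diffusion equation with integrable forcing.

\paragraph*{Notation.} We abbreviate $H^k=H^k(\R)$ and $H^k_\per=H^k_\per(0,T)$. Function spaces are real, except in spectral arguments, where they are complexified. The symbol $\lesssim$ hides constants that do not depend on time or on the data. For a function $h$ and a constant or function $\gamma$ we put
\begin{align*}
h^\gamma(x)=h(x+\gamma(x)).
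\end{align*}

\section{Linear estimates}
Throughout the rest of the paper we assume (H1) and (D1)--(D3). With $\hat v(\xi)=\frac1{2\pi}\int e^{-i\xi x}v(x)\,dx$, the Bloch transform is
\begin{align*}
\check v(\xi,x)=\sum_{m\in\mathbb Z}e^{2\pi imx/T}\,\hat v\bigl(\xi+\tfrac{2\pi m}T\bigr),\qquad\xi\in B:=[-\tfrac\pi T,\tfrac\pi T].
\end{align*}
By Parseval's identity it is an isomorphism from $H^k$ onto $L^2(B;H^k_\per)$, and it turns $\El$ into $\El(\xi)$. By elliptic regularity, $\El(\xi)$ has the same spectrum on $H^1_\per$, with domain $H^3_\per$, as on $L^2_\per$.

\subsection{The critical Bloch mode}
By (D3) and analytic perturbation theory \cite[Chapter VII]{Kato}, there is $\xi_0\in(0,\frac\pi T)$ such that for $|\xi|\leq\xi_0$ the operator $\El(\xi)$ has a simple eigenvalue $\lambda(\xi)$ with $\lambda(0)=0$. This eigenvalue and its spectral projection $\Pi(\xi)$ are analytic in $\xi$. Decreasing $\xi_0$ if necessary, $\Phi_\xi:=\Pi(\xi)\phi'$ is a nonzero eigenfunction, analytic in $\xi$ with values in $H^3_\per$. We write
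\begin{align*}
\Pi(\xi)h=\ell_\xi(h)\,\Phi_\xi,
\end{align*}
where the functionals $\ell_\xi$ are uniformly bounded on $L^2_\per$. For $|\xi|>\xi_0$ we set $\Pi(\xi)=0$ and $\ell_\xi=0$.

Complex conjugation maps $\lambda(\xi)$, $\Phi_\xi$, $\ell_\xi$ to $\lambda(-\xi)$, $\Phi_{-\xi}$, $\ell_{-\xi}$. Therefore
\begin{align}\label{taylor}
\lambda(\xi)=ia\xi+O(\xi^2),\qquad\Phi_\xi=\phi'+i\xi\psi+O(\xi^2)\quad\text{in }H^3_\per,
\end{align}
with $a$ and $\psi$ real. Differentiating $\El(\xi)\Phi_\xi=\lambda(\xi)\Phi_\xi$ at $\xi=0$ gives
\begin{align}\label{corrector}
\El\psi+2D\phi''=a\phi'.
\end{align}
In particular, the $T$-periodic function $\psi$ is smooth.

The phase will lie in the closed subspace
\begin{align*}
Y=\{\gamma\in L^2(\R;\R):\operatorname{supp}\hat\gamma\subset[-\xi_0,\xi_0]\}
\end{align*}
of $L^2(\R)$. Note that $\partial_x$ is bounded on $Y$. Plancherel's theorem and the inequality $\|h\|_{L^\infty}^2\leq\|h\|_{L^2}\|h_x\|_{L^2}$ give, for each fixed $k$ and all $\gamma\in Y$,
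\begin{align}\label{bernstein}
\|\gamma\|_{H^k}\lesssim\|\gamma\|_{L^2},\qquad\|\gamma\|_{W^{k,\infty}}^2\lesssim\|\gamma\|_{L^2}\|\gamma_x\|_{L^2},\qquad\|\gamma_x\|_{L^2}^2\leq\|\gamma\|_{L^2}\|\gamma_{xx}\|_{L^2}.
\end{align}
We define bounded operators $\Lambda\colon Y\to Y$, $\ell\colon L^2\to Y$ and $S\colon Y\to H^3$ by
\begin{align*}
\widehat{\Lambda\gamma}(\xi)=\lambda(\xi)\hat\gamma(\xi),\qquad\widehat{\ell v}(\xi)=\ell_\xi(\check v(\xi)),\qquad(S\gamma)\check{\ }(\xi)=\hat\gamma(\xi)\Phi_\xi .
\end{align*}
They preserve real-valuedness by the conjugation symmetry. The Bloch transform turns $S\ell$ into $\Pi(\xi)$.

\begin{lemma}\label{lem_crit}
We have $\El S=S\Lambda$. For $\gamma\in Y$, $t\geq0$ and $j\in\{0,2\}$,
\begin{align}
\|S\gamma-\gamma\phi'-\gamma_x\psi\|_{H^1}+\|\Lambda\gamma-a\gamma_x\|_{L^2}&\lesssim\|\gamma_{xx}\|_{L^2},\label{approx}\\
\|\partial_x^je^{t\Lambda}\gamma\|_{L^2}&\lesssim(1+t)^{-\frac j2}\|\gamma\|_{L^2}.\label{heat}
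\end{align}
\end{lemma}
\begin{proof}
The identity is the eigenvalue equation for $\Phi_\xi$. The Bloch transform of $\gamma\phi'+\gamma_x\psi$ is $\hat\gamma(\xi)(\phi'+i\xi\psi)$, so \eqref{approx} follows from \eqref{taylor}. By (D2) we have $|\xi^je^{t\lambda(\xi)}|\leq|\xi|^je^{-\theta\xi^2t}\lesssim(1+t)^{-j/2}$ for $|\xi|\leq\xi_0$, which gives \eqref{heat}.
\end{proof}

\subsection{Exponential decay on \texorpdfstring{$H^1_\per(0,T)$ and $H^1(\R)$}{periodic and localized functions}}
The operators $\El(0)-\Pi(0)$ on $H^1_\per$ and $\El-S\ell$ on $H^1$ are bounded perturbations of the skew-adjoint operator $D\partial_x^2$. They generate $C_0$-semigroups and have domains $H^3_\per$ and $H^3$.

\begin{proposition}\label{prop_exp}
There is $\delta>0$ such that for $t\geq0$
\begin{align*}
\|e^{t(\El(0)-\Pi(0))}\|_{H^1_\per\to H^1_\per}+\|e^{t(\El-S\ell)}\|_{H^1\to H^1}\lesssim e^{-2\delta t}.
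\end{align*}
\end{proposition}
\begin{proof}
We use the Gearhart-Pr\"uss theorem \cite[Theorem V.1.11]{EN}: a $C_0$-semigroup on a Hilbert space decays exponentially if the resolvent of its generator exists and is uniformly bounded on $\{\Re\mu>0\}$. Put $A(\xi)=\El(\xi)-\Pi(\xi)$. By the Bloch transform, it suffices to bound $(\mu-A(\xi))^{-1}$ on $H^1_\per$, uniformly for $\Re\mu\geq0$ and $\xi\in B$.

Subtracting $\Pi(\xi)$ moves $\lambda(\xi)$ to $\lambda(\xi)-1$ and leaves the rest of the spectrum unchanged. So the spectrum of $A(\xi)$ lies in the open left half-plane, by (D2) if $\xi\neq0$ and by (D1) and (D3) if $\xi=0$. Apply continuity of the resolvent to $A(\xi)$ on the compact set $\{|\xi|\leq\xi_0\}$ and to $\El(\xi)$ on the compact set $\{\xi_0\leq|\xi|\leq\frac\pi T\}$. This gives a uniform bound, even from $H^1_\per$ to $H^3_\per$, as long as $\mu$ stays bounded.

For large $\mu$ we use the structure
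\begin{align*}
\El(\xi)=J\Ha-I,\qquad\Ha=-\beta(\partial_x+i\xi)^2+(|\phi|^2-\alpha)I+2\phi\phi^\top,
\end{align*}
in which $\Ha$ is symmetric and $J$ is skew for the inner product of $L^2_\per$. If $(\mu-A(\xi))h=k$, then
\begin{align}\label{res}
(\mu+1)h-J\Ha h=\tilde k:=k-\Pi(\xi)h,\qquad\|\tilde k\|_{H^1_\per}\lesssim\|k\|_{H^1_\per}+\|h\|_{L^2_\per}.
\end{align}
Pairing \eqref{res} with $\Ha h$ and taking real parts yields
\begin{align*}
(1+\Re\mu)\,|\langle h,\Ha h\rangle|=|\Re\langle\tilde k,\Ha h\rangle|\lesssim\|\tilde k\|_{H^1_\per}\|h\|_{H^1_\per}.
\end{align*}
Since $\langle h,\Ha h\rangle=\beta\|(\partial_x+i\xi)h\|_{L^2_\per}^2+O(\|h\|_{L^2_\per}^2)$, Young's inequality gives
\begin{align}\label{res2}
\|h\|_{H^1_\per}\lesssim\|h\|_{L^2_\per}+\|k\|_{H^1_\per}.
\end{align}
Pairing \eqref{res} with $h$ and using \eqref{res2}, we find
\begin{align*}
|\mu+1|\,\|h\|_{L^2_\per}^2\lesssim\|h\|_{H^1_\per}^2+\|k\|_{H^1_\per}^2\lesssim\|h\|_{L^2_\per}^2+\|k\|_{H^1_\per}^2 .
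\end{align*}
All constants are independent of $\mu$ and $\xi$. For large $|\mu|$ we conclude that $\|h\|_{L^2_\per}\lesssim\|k\|_{H^1_\per}$, and \eqref{res2} completes the proof.
\end{proof}

\section{Nonlinear iteration scheme}
\subsection{Local existence and a product estimate}\label{sec_local}
We use the following standard result \cite[Theorems 6.1.4 and 6.1.5]{Pazy}. Let $A$ generate a $C_0$-semigroup on a Banach space $X$. Let $G\colon[0,\infty)\times X\to X$ be $C^1$, with derivative bounded on bounded sets. Then, for each initial value in the domain $\mathcal D(A)$, the equation $y_t=Ay+G(t,y)$ has a maximal solution
\begin{align*}
y\in C([0,\tau);\mathcal D(A))\cap C^1([0,\tau);X),
\end{align*}
and $\tau=\infty$ if $y$ is bounded in $X$.

To multiply periodic and localized functions, let $\|h\|_\ul=\sup_{x\in\R}\|h\|_{H^1(x,x+T)}$. Up to constants, this norm is bounded by each of the norms of $W^{1,\infty}$, $H^1$ and $H^1_\per$. Since $H^1(x,x+T)$ is an algebra and $g'$ is a polynomial, we have $\|g'(u_1)-g'(u_2)\|_\ul\lesssim\|u_1-u_2\|_\ul$ on $\|\cdot\|_\ul$-bounded sets. Summing over periods, we get on such sets
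\begin{align}\label{product}
\|(g'(u_1)-g'(u_2))h\|_{H^1}\lesssim\|u_1-u_2\|_\ul\|h\|_{H^1}.
\end{align}
The same holds with $H^1_\per$ in place of $H^1$ if all functions are periodic.

\subsection{Modulation of the co-periodic part}
For $(\sigma,y)\in\R\times H^1_\per$ we consider
\begin{align}\label{sys_per}
\sigma_t=\ell_0(y),\qquad y_t=(\El(0)-\Pi(0))y+f_0(\sigma,y),\qquad(\sigma,y)(0)=(0,w_0),
\end{align}
where
\begin{align*}
f_0(\sigma,y)=g(\phi^\sigma+y)-g(\phi^\sigma)-g'(\phi)y-\ell_0(y)\bigl((\phi')^\sigma-\phi'\bigr).
\end{align*}
By \S\ref{sec_local} there is a maximal solution, with $y$ continuous in $H^3_\per$. The function $w=\phi^\sigma+y$ solves \eqref{real}. Indeed, $\Pi(0)y=\ell_0(y)\phi'$ and $\Ef(\phi^\sigma)=0$ give
\begin{align*}
w_t=\ell_0(y)(\phi')^\sigma+y_t=Dy_{xx}+g(w)-g(\phi^\sigma)=\Ef(w).
\end{align*}
The first three terms of $f_0$ equal $\int_0^1(g'(\phi^\sigma+sy)-g'(\phi))y\,ds$. So \eqref{product} yields
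\begin{align}\label{f0}
\|f_0(\sigma,y)\|_{H^1_\per}\lesssim\bigl(|\sigma|+\|y\|_{H^1_\per}\bigr)\|y\|_{H^1_\per}\qquad\text{if }|\sigma|+\|y\|_{H^1_\per}\leq1.
\end{align}

\subsection{Modulation of the localized part}
In this subsection and the next, $p\in C([0,\infty);H^3_\per)\cap C^1([0,\infty);H^1_\per)$ is a given function such that $\phi+p$ solves \eqref{real}. For $(\gamma,z)\in Y\times H^1$ we set
\begin{align}\label{ansatz}
U=\phi^\gamma+\gamma_x\psi^\gamma,\qquad\zeta=z+S\gamma-\gamma\phi'-\gamma_x\psi,\qquad v=U-\phi+\zeta .
\end{align}
We want $\phi+p+v=p+U+\zeta$ to solve \eqref{real}.

The key identity describes the residual of $U$. There are smooth $T$-periodic functions $h_j,k_j$ such that, for every $\gamma$ that is $C^1$ in time with values in $Y$,
\begin{align}\label{residual}
\Ef(U)-U_t=(\El-\partial_t)(\gamma\phi'+\gamma_x\psi)+Q,\qquad Q=\sum_{j=1}^4b_j\,(h_j^\gamma-h_j)+\gamma_x\sum_{j=1}^4c_j\,k_j^\gamma,
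\end{align}
where
\begin{align*}
(b_1,\dots,b_4)=(\gamma_{xx},\ \gamma_{xxx},\ \gamma_t-a\gamma_x,\ \gamma_{xt}),\qquad(c_1,\dots,c_4)=(\gamma_x,\ \gamma_x^2,\ \gamma_{xx},\ \gamma_t).
\end{align*}
This is the chain rule combined with \eqref{corrector}; the computation is in Appendix \ref{app_res}. The point is that $\gamma_x$ and $\gamma_t$ enter the $b_j$ undifferentiated only through $\gamma_t-a\gamma_x$.

We define $f(t,\gamma,z)=Q+N_1+N_2$, where $\gamma_t$ is replaced by $\Lambda\gamma+\ell z$ in $Q$, and
\begin{align*}
N_1&=g(U+\zeta)-g(U)-g'(\phi)\zeta=\int_0^1\bigl(g'(U+s\zeta)-g'(\phi)\bigr)\zeta\,ds,\\
N_2&=g(\phi+p+v)-g(\phi+p)-g(\phi+v)+g(\phi)=\int_0^1\bigl(g'(\phi+p+sv)-g'(\phi+sv)\bigr)v\,ds .
\end{align*}

\begin{proposition}\label{prop_sys}
For $z_0\in H^3$ the system
\begin{align}\label{sys}
\gamma_t=\Lambda\gamma+\ell z,\qquad z_t=(\El-S\ell)z+f(t,\gamma,z),\qquad(\gamma,z)(0)=(0,z_0)
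\end{align}
has a maximal solution in $C([0,\tau);Y\times H^3)\cap C^1([0,\tau);Y\times H^1)$, and $\tau=\infty$ if it is bounded in $Y\times H^1$. Moreover, $v\in C([0,\tau);H^3)\cap C^1([0,\tau);H^1)$, and $\tilde u=\phi+p+v$ solves \eqref{real} with $\tilde u(0)=\phi+p(0)+z_0$.
\end{proposition}
\begin{proof}
Let $h$ be smooth and periodic. All derivatives of $h$ are bounded, and $Y$ embeds into every $H^k$. Hence $\gamma\mapsto h^\gamma-h$ is smooth from $Y$ to $H^3$, with derivatives bounded on bounded sets. Now $f$ is a polynomial in such differences, in bounded linear maps of $(\gamma,z)$ into $H^1$, in $p(t)$ and in fixed smooth periodic functions. Every monomial has a factor of one of the first two kinds. So $f$ is a $C^1$-map into $H^1$ as required in \S\ref{sec_local}. The linear part of \eqref{sys} is a bounded perturbation of $\operatorname{diag}(0,D\partial_x^2)$. This proves the assertions on existence and regularity.

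Using $p_t=Dp_{xx}+g(\phi+p)-g(\phi)$, then \eqref{residual}, and then $\El S=S\Lambda$, we compute
\begin{align*}
\Ef(\tilde u)-\tilde u_t&=\Ef(U)-U_t+(\El-\partial_t)\zeta+N_1+N_2\\
&=(\El-\partial_t)(z+S\gamma)+f\\
&=\El z-z_t-S(\gamma_t-\Lambda\gamma)+f=0 .
\end{align*}
Finally, $\gamma(0)=0$ gives $v(0)=z_0$.
\end{proof}

\subsection{The nonlinear bound}
We measure $(\gamma,z)$ by the two quantities
\begin{align*}
n_0=\|\gamma\|_{L^2}+\|z\|_{H^1},\qquad n_2=\|\gamma_{xx}\|_{L^2}+\|z\|_{H^1}.
\end{align*}
From \eqref{bernstein}, applied to $\gamma$ and to $\gamma_x$, we obtain $n_2\lesssim n_0$ and
\begin{align}\label{interp}
\|\gamma\|_{W^{2,\infty}}\lesssim n_0^{\frac34}n_2^{\frac14},\qquad\|\gamma_x\|_{H^1}\lesssim n_0^{\frac12}n_2^{\frac12},\qquad\|\gamma_x\|_{W^{1,\infty}}\lesssim n_0^{\frac14}n_2^{\frac34}.
\end{align}
With $\gamma_t=\Lambda\gamma+\ell z$, the estimates \eqref{approx} and \eqref{bernstein} give
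\begin{align}\label{small}
\|\zeta\|_{H^1}+\|\gamma_t-a\gamma_x\|_{H^2}\lesssim n_2 .
\end{align}

\begin{lemma}\label{lem_f}
If $n_0\leq1$ and $\|p(t)\|_{H^1_\per}\leq1$, then
\begin{align*}
\|f(t,\gamma,z)\|_{H^1}\lesssim n_0^{\frac34}n_2^{\frac54}+n_0\|p(t)\|_{H^1_\per}.
\end{align*}
\end{lemma}
\begin{proof}
For a smooth periodic function $h$ we have the pointwise bound
\begin{align}\label{pointwise}
|h^\gamma-h|+|\partial_x(h^\gamma-h)|\lesssim|\gamma|+|\gamma_x|,
\end{align}
and in particular $\|h^\gamma\|_{W^{1,\infty}}\lesssim1$. Write $\gamma_t=(\gamma_t-a\gamma_x)+a\gamma_x$ in $b_4$ and $c_4$. Then \eqref{bernstein}, \eqref{interp} and \eqref{small} show that $\|b_j\|_{H^1}\lesssim n_2$ and $\|c_j\|_{H^1}\lesssim n_0^{1/2}n_2^{1/2}$ for all $j$. Therefore
\begin{align*}
\|Q\|_{H^1}\lesssim\|\gamma\|_{W^{1,\infty}}\,n_2+\|\gamma_x\|_{W^{1,\infty}}\,n_0^{\frac12}n_2^{\frac12}\lesssim n_0^{\frac34}n_2^{\frac54}.
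\end{align*}
By \eqref{pointwise} we also have $\|U-\phi\|_{W^{1,\infty}}\lesssim\|\gamma\|_{W^{2,\infty}}$ and $\|v\|_{H^1}\lesssim\|\gamma\|_{H^2}+\|\zeta\|_{H^1}\lesssim n_0$. Applying \eqref{product} to the integral formulas for $N_1$ and $N_2$ gives
\begin{align*}
\|N_1\|_{H^1}&\lesssim\bigl(\|\gamma\|_{W^{2,\infty}}+\|\zeta\|_{H^1}\bigr)\|\zeta\|_{H^1}\lesssim n_0^{\frac34}n_2^{\frac54},\\
\|N_2\|_{H^1}&\lesssim\|p(t)\|_{H^1_\per}\|v\|_{H^1}\lesssim n_0\|p(t)\|_{H^1_\per}.\qedhere
\end{align*}
\end{proof}

\section{Nonlinear stability analysis}
We now prove Theorem \ref{main}. Uniqueness in the class \eqref{class} is shown in Appendix \ref{app_unique}. If $E_0=0$ we take $u=\phi$, so let $0<E_0<\varepsilon$ with $\varepsilon$ sufficiently small.

\subsection{The nonlinear iteration}
We use the following continuity argument twice. Let $\eta\geq0$ be continuous on $[0,\tau)$ with $\eta(0)\leq E_0$, and suppose that for some $C_1\geq1$
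\begin{align}\label{key}
\eta(t)\leq C_1\bigl(E_0+\eta(t)^2\bigr)\qquad\text{whenever }\eta(t)\leq1 .
\end{align}
If $4C_1^2E_0<1$, then \eqref{key} excludes the value $\eta(t)=2C_1E_0$. Hence $\eta<2C_1E_0$ on $[0,\tau)$.

\medskip\noindent\textbf{The co-periodic part.} For the maximal solution of \eqref{sys_per}, let
\begin{align*}
\eta(t)=\sup_{0\leq s\leq t}\bigl(|\sigma(s)|+e^{\delta s}\|y(s)\|_{H^1_\per}\bigr).
\end{align*}
Suppose that $\eta(t)\leq1$ and $s\leq t$. Duhamel's formula, Proposition \ref{prop_exp} and \eqref{f0} give
\begin{align*}
\|y(s)\|_{H^1_\per}\lesssim e^{-2\delta s}E_0+\eta(t)^2\int_0^se^{-2\delta(s-r)}e^{-\delta r}\,dr\lesssim e^{-\delta s}\bigl(E_0+\eta(t)^2\bigr).
\end{align*}
Integrating $\sigma_t=\ell_0(y)$ gives $|\sigma(s)|\lesssim E_0+\eta(t)^2$. So \eqref{key} holds, the solution is global, and $\eta\lesssim E_0$. In particular, $\sigma(t)$ has a limit $\sigma_*$, with $|\sigma_*|\lesssim E_0$ and $|\sigma(t)-\sigma_*|\lesssim E_0e^{-\delta t}$. With $w=\phi^\sigma+y$ we define
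\begin{align*}
p(x,t)=w(x-\sigma_*,t)-\phi(x).
\end{align*}
By translation invariance $\phi+p$ solves \eqref{real}. The function $p$ has the regularity required in Proposition \ref{prop_sys}, and
\begin{align}\label{pdecay}
\|p(t)\|_{H^1_\per}\lesssim E_0e^{-\delta t},\qquad t\geq0 .
\end{align}

\medskip\noindent\textbf{The localized part.} Let $(\gamma,z)$ be the maximal solution of \eqref{sys} with this $p$ and with $z_0=v_0(\cdot-\sigma_*)$. This time, let
\begin{align*}
\eta(t)=\sup_{0\leq s\leq t}\Bigl(\|\gamma(s)\|_{L^2}+(1+s)\|\gamma_{xx}(s)\|_{L^2}+(1+s)^{\frac54}\|z(s)\|_{H^1}\Bigr).
\end{align*}
Suppose that $\eta(t)\leq1$ and $s\leq t$, and put $M=E_0+\eta(t)^2$. At time $s$ we have $n_0\leq\eta(t)$ and $n_2\leq\eta(t)(1+s)^{-1}$. Lemma \ref{lem_f} and \eqref{pdecay} therefore yield
\begin{align*}
\|f(s,\gamma(s),z(s))\|_{H^1}\lesssim M(1+s)^{-\frac54}.
\end{align*}
Duhamel's formula for $z$ and Proposition \ref{prop_exp} give
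\begin{align*}
\|z(s)\|_{H^1}\lesssim e^{-2\delta s}E_0+M\int_0^se^{-2\delta(s-r)}(1+r)^{-\frac54}\,dr\lesssim M(1+s)^{-\frac54}.
\end{align*}
We insert this into $\gamma(s)=\int_0^se^{(s-r)\Lambda}\ell z(r)\,dr$. By \eqref{heat} we obtain, for $j\in\{0,2\}$,
\begin{align*}
\|\partial_x^j\gamma(s)\|_{L^2}\lesssim M\int_0^s(1+s-r)^{-\frac j2}(1+r)^{-\frac54}\,dr\lesssim M(1+s)^{-\frac j2}.
\end{align*}
For $j=2$, the part of the integral over $[0,\frac s2]$ is $O((1+s)^{-1})$, and the rest is $O((1+s)^{-5/4}\log(2+s))$. Thus \eqref{key} holds again. The solution is global, and
\begin{align}\label{final}
n_0(t)\lesssim E_0,\qquad n_2(t)\lesssim E_0(1+t)^{-1},\qquad t\geq0 .
\end{align}

\subsection{The \texorpdfstring{$L^\infty$}{uniform}-estimates}
Let $\tilde u$ be the solution from Proposition \ref{prop_sys}, and set $u(x,t)=\tilde u(x+\sigma_*,t)$. Then $u$ solves \eqref{real} with $u(0)=\phi+w_0+v_0$. It lies in the class \eqref{class} by Sobolev embedding.

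From \eqref{final}, \eqref{interp} and \eqref{small} we read off
\begin{align}\label{sup}
\|\gamma(t)\|_{L^\infty}\lesssim E_0,\qquad\|\gamma_x(t)\|_{L^\infty}+\|\gamma_t(t)\|_{L^\infty}\lesssim E_0(1+t)^{-\frac34},\qquad\|\zeta(t)\|_{L^\infty}\lesssim E_0(1+t)^{-1}.
\end{align}
Since $\tilde u-\phi^\gamma=p+\gamma_x\psi^\gamma+\zeta$, the bounds \eqref{pdecay} and \eqref{sup} prove \eqref{est2} with $\gamma(x+\sigma_*,t)$ in place of $\gamma_*(x,t)$.

It remains to make the phase smooth in time. Choose $\varrho\in C_c^\infty(0,1)$ with $\varrho\geq0$ and $\int\varrho=1$, and put
\begin{align*}
\gamma_*(x,t)=\int_0^\infty\varrho(s-t)\,\gamma(x+\sigma_*,s)\,ds .
\end{align*}
Then $\gamma_*\in C^\infty([0,\infty);Y)$, and $Y$ embeds into every $H^k$. By \eqref{sup},
\begin{align*}
\|\gamma_*(\cdot,t)-\gamma(\cdot+\sigma_*,t)\|_{L^\infty}\leq\sup_{t\leq s\leq t+1}\|\gamma_t(s)\|_{L^\infty}\lesssim E_0(1+t)^{-\frac34}.
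\end{align*}
As $\phi$ is Lipschitz continuous, \eqref{est2} follows. Finally, \eqref{est1} follows from \eqref{est2} and $|\sigma_*|+\|\gamma_*(t)\|_{L^\infty}\lesssim E_0$. This proves Theorem \ref{main}.\qed

\section{Discussion}
\subsection{The leading error term}
The proof identifies the term responsible for the rate in \eqref{est2}. By \eqref{pdecay} and \eqref{sup},
\begin{align*}
\|\tilde u(t)-\phi^{\gamma(t)}-\gamma_x(t)\psi^{\gamma(t)}\|_{L^\infty}\lesssim E_0(1+t)^{-1}.
\end{align*}
So the wavenumber correction is the only part of the error that can decay as slowly as $(1+t)^{-3/4}$.

\subsection{Fully nonlocalized perturbations}
Our iteration closes because the $L^2$-bound on $\gamma$ gives $\|\gamma\|_{L^\infty}$ the decay $(1+t)^{-1/4}$, which makes $f$ integrable in time. This gain is absent for perturbations that are merely bounded. Stability of periodic Lugiato-Lefever waves against such perturbations is listed as open in \cite{A2}, and the present argument does not settle it.

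\appendix
\section{Derivation of \texorpdfstring{\eqref{residual}}{the residual identity}}\label{app_res}
In the next display, $\phi$, $\psi$ and their derivatives are evaluated at $x+\gamma(x,t)$. The chain rule and Taylor's formula for the cubic polynomial $g$ give
\begin{align*}
U_t&=\gamma_t\phi'+\gamma_{xt}\psi+\gamma_x\gamma_t\psi',\\
U_x&=(1+\gamma_x)(\phi'+\gamma_x\psi')+\gamma_{xx}\psi,\\
U_{xx}&=\phi''+\gamma_x(2\phi''+\psi'')+\gamma_{xx}(\phi'+2\psi')+\gamma_{xxx}\psi+\gamma_x^2(\phi''+2\psi'')+\gamma_x^3\psi''+3\gamma_x\gamma_{xx}\psi',\\
g(U)&=g(\phi)+\gamma_xg'(\phi)\psi+\tfrac12\gamma_x^2g''(\phi)[\psi,\psi]+\tfrac16\gamma_x^3g'''(\phi)[\psi,\psi,\psi].
\end{align*}
In $DU_{xx}+g(U)-U_t$, the terms $D\phi''+g(\phi)$ cancel. The term linear in $\gamma_x$ has coefficient $\El\psi+2D\phi''$, which equals $a\phi'$ by \eqref{corrector}. Hence
\begin{align*}
\Ef(U)-U_t=\sum_{j=1}^4b_jh_j^\gamma+\gamma_x\sum_{j=1}^4c_jk_j^\gamma,
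\end{align*}
with
\begin{gather*}
h_1=D(\phi'+2\psi'),\qquad h_2=D\psi,\qquad h_3=-\phi',\qquad h_4=-\psi,\\
k_1=D(\phi''+2\psi'')+\tfrac12g''(\phi)[\psi,\psi],\qquad k_2=D\psi''+\tfrac16g'''(\phi)[\psi,\psi,\psi],\qquad k_3=3D\psi',\qquad k_4=-\psi'.
\end{gather*}
On the other hand, with all profiles evaluated at $x$, the product rule and $\El\phi'=0$ give
\begin{align*}
\El(\gamma\phi'+\gamma_x\psi)=\gamma_x(\El\psi+2D\phi'')+\gamma_{xx}D(\phi'+2\psi')+\gamma_{xxx}D\psi .
\end{align*}
By \eqref{corrector} again, $(\El-\partial_t)(\gamma\phi'+\gamma_x\psi)=\sum_{j=1}^4b_jh_j$. Subtracting the two identities proves \eqref{residual}.

\section{Proof of uniqueness}\label{app_unique}
Let $u_1,u_2$ be solutions of \eqref{real} in the class \eqref{class} with the same initial value, and let $d=u_1-u_2$. Fix $t_0>0$. There is $K>0$ such that $|d_x|\leq K$ and $|g(u_1)-g(u_2)|\leq K|d|$ on $\R\times[0,t_0]$. For $\nu>0$ put
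\begin{align*}
\rho(x)=e^{-\nu|x|},\qquad I_\nu(t)=\int_\R\rho\,|d(x,t)|^2\,dx .
\end{align*}
We integrate by parts and use $d_x\cdot Dd_x=0$, $|\rho'|=\nu\rho$ and $\int\rho=2/\nu$. This gives
\begin{align*}
I_\nu'\leq2\nu\int_\R\rho\,|d||d_x|\,dx+2KI_\nu\leq(1+2K)I_\nu+\nu^2\int_\R\rho\,|d_x|^2\,dx\leq(1+2K)I_\nu+2\nu K^2 .
\end{align*}
Since $I_\nu(0)=0$, Gr\"onwall's inequality yields $I_\nu(t_0)\leq2\nu K^2t_0e^{(1+2K)t_0}$. Letting $\nu\downarrow0$, monotone convergence shows that $d(t_0)=0$.

\end{document}
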